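\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bi{\begin{itemize}}
\def\ei{\end{itemize}}
\def\dd{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\RR}{{\sf R}}
\newcommand{\CC}{{\sf C}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\square$\medskip}
\title{Prescribing the Dirac energy spectrum\\ by a change of the tetrad field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The spectrum of the energy operator of the covariant Dirac equation is known to depend on the tetrad field. We investigate which spectra can occur. The spacetime, the reference frame, the mass and the electromagnetic field are arbitrary but fixed. We prove that finitely many levels, with exactly prescribed values and multiplicities, can be inserted in the spectral gaps by changing the tetrad in an arbitrarily small neighborhood of one event. The only restriction comes from charge conjugation. For a free particle of mass $m>0$ in an inertial frame, we determine all spectra given by tetrads that are Cartesian outside a bounded region: the levels in $(-m,m)$ form an arbitrary finite symmetric list, in which zero has even multiplicity. If the change of tetrad extends to infinity, any closed symmetric set can be added to the essential spectrum. On the other hand, the length of the gaps has a bound which is independent of the tetrad.
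\end{abstract}

\section{Introduction}

The standard Dirac equation in a curved spacetime, or {\it Dirac-Fock-Weyl} ({\bf DFW}) {\it equation} \cite{BrillWheeler}, is covariant under changes of the tetrad field. Its Hamiltonian H is not, and neither is the energy operator E, the Hermitian part of H \cite{Leclerc}. The following is known about this dependence:
\bi
\item Arminjon and Reifler \cite{AR10,AR11} computed the change of E. They showed by first-order perturbation theory that, if E has an eigenvalue and if $m>0$, some small change of the tetrad displaces that eigenvalue.
\item Using uniformly rotating triads, Arminjon showed that the mean values of E can change by arbitrarily large amounts \cite{A13}, also in an electromagnetic field and thus for the hydrogen atom \cite{A14}. See Ref. \cite{A15} for a review.
\item He also proposed restrictions on the tetrad that restore uniqueness \cite{A11,A12}. Gorbatenko and Neznamov \cite{GN} dispute that the dependence has physical consequences.
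\ei
As far as we know, it has not been determined which spectra can be obtained, even in a Minkowski spacetime.\\

The {\it aim of this paper} is to address that inverse problem. Theorem 1 prescribes new levels exactly, with their multiplicities, in a general spacetime. It needs neither a pre-existing eigenvalue nor $m>0$. Theorem 2 solves the problem completely for localized changes of the Cartesian tetrad. Theorem 3 prescribes the essential spectrum. Theorem 4 shows that levels cannot be removed as freely as they can be added.

The closest mathematical results are those of Colin de Verdi\`ere \cite{CdV} for the Laplacian and of Dahl \cite{Dahl} for simple eigenvalues of the Riemannian Dirac operator. They prescribe a finite part of the spectrum by varying the {\it metric}, whereas here only the gauge varies. We borrow from Ref. \cite{CdV} the fixed-point argument that makes an approximate prescription exact. We use the zero modes of the Weyl operator found by Loss and Yau \cite{LY}, in the degenerate form due to Adam, Muratori and Nash \cite{AMN} and to Erd\H{o}s and Solovej \cite{ES}. Shrinking such modes to a point goes back to Fr\"ohlich, Lieb and Loss \cite{FLL}, and their perturbations were studied by Elton \cite{Elton}.

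\section{The energy operator and its change with the tetrad}\label{Setting}

The spacetime is the product of a time interval and a 3-manifold M, compact or not. The reference frame is fixed by this product, and we assume $g_{00}>0$ and $g^{00}>0$, with signature $(+---)$ and $\hbar=c=1$. The particle has mass $m\ge0$ and charge $q$, and $A_\mu$ is the electromagnetic potential. All fields are smooth. Tetrads are future-directed and positively oriented. We work at a fixed value $t_0$ of $t\equiv x^0$.

The DFW Hamiltonian and the scalar product are \cite{AR11,A14}
\be\label{H}
\mathrm{H}=m\alpha^0-i\alpha^j(\partial_j+\Gamma_j)-i\Gamma_0+q(A_0+A_j\alpha^j),
\ee
\be
(\psi\mid\varphi)=\int\psi^\dagger\gamma^{\sharp0}\gamma^0\varphi\,\sqrt{-g}\ \dd^3x .
\ee
Here $\gamma^\mu=a^\mu_{\ \alpha}\gamma^{\sharp\alpha}$ with $(a^\mu_{\ \alpha})$ the tetrad, $\alpha^0\equiv\gamma^0/g^{00}$ and $\alpha^j\equiv\gamma^0\gamma^j/g^{00}$. We use the chiral matrices $\gamma^{\sharp0}=\beta$, $\gamma^{\sharp j}=\beta\gamma^5\Sigma_j$, where
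\be
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma^5=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Sigma_j=\begin{pmatrix}\sigma_j&0\\0&\sigma_j\end{pmatrix}.
\ee
The connection matrices $\Gamma_\mu$ lie in the Lie algebra of ${\sf Spin(1,3)}$, the real span of the $\gamma^5\Sigma_j$ and the $i\Sigma_j$. Charge conjugation,
\be
\mathcal{C}(\phi,\chi)\equiv(i\sigma_2\bar\chi,\,-i\sigma_2\bar\phi),
\ee
is antiunitary and anticommutes with $\beta$, $\gamma^5$ and $\Sigma_j$. We call {\it axial} a real combination of $\Sigma_1,\Sigma_2,\Sigma_3,\gamma^5$. The axial matrices are exactly the Hermitian matrices that commute with $\gamma^5$ and anticommute with $\mathcal C$.

Consider first a tetrad with $a^0_{\ j}=0$. The scalar product then has the scalar weight $\sqrt{-g\,g^{00}}$. We absorb the square root of this weight in $\psi$, at time $t_0$, so that the Hilbert space is $L^2(\M,\CC^4)$. If $m=q=0$, then H commutes with $\gamma^5$ and anticommutes with $\mathcal C$, hence so does its Hermitian part. Therefore, in general,
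\be\label{E}
\E=\tfrac12\{\alpha^j,p_j\}+Y,\qquad Y\equiv Q+mN\beta+q(A_0+A_j\alpha^j),
\ee
where $p_j\equiv-i\partial_j$, $N\equiv(g^{00})^{-1/2}$, and $Q(x)$ is axial.

Under a local similarity $S\in{\sf Spin(1,3)}$, the map $\psi\mapsto S^{-1}\psi$ is an isometry and $S\tilde{\mathrm H}S^{-1}=\mathrm H-i(\partial_0S)S^{-1}$ \cite{AR11}. Taking Hermitian parts gives the formula of Refs. \cite{AR10,AR11}:
\be\label{deltaE}
S\tilde\E S^{-1}=\E+\theta\cdot\Sigma,
\ee
where $i\theta\cdot\Sigma$ is the antihermitian part of $(\partial_0S)S^{-1}$. Any tetrad is obtained from one with $a^0_{\ j}=0$ by a field of pure boosts, which lifts to a similarity $S_1$. So the energy operator of {\it any} tetrad is unitarily equivalent to an operator (\ref{E}), with which we identify it. Now let $\theta:\M\to\RR^3$ be an arbitrary smooth field, and replace $S_1$ by
\be\label{S}
\exp\left[\,i(t-t_0)\,\zeta(t)\,\theta(x)\cdot\Sigma\,\right]S_1,\qquad \zeta(t_0)=1 .
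\ee
This adds $\theta\cdot\Sigma$ to E at time $t_0$. The tetrad is unchanged at $t=t_0$ and outside $\operatorname{supp}\zeta\times\operatorname{supp}\theta$. If all data are time-independent and $\zeta\equiv1$, the same term is added at every time. Thus {\it we have to study the spectra of the operators} $\E+\theta\cdot\Sigma$.

We assume that (\ref{E}), defined on $C_c^\infty$, has a self-adjoint extension. We fix any one, still denoted by E. For bounded $\theta$, the operator $\E+\theta\cdot\Sigma$ is taken on the same domain.

\section{Local form of the energy operator}\label{Local}

We have $\alpha^j=v^j+e^j_{\ k}\gamma^5\Sigma_k$, with $v^j=Na^j_{\ 0}$ and $e^j_{\ k}=Na^j_{\ k}$. Since $g_{00}>0$, the form $g^{jk}\xi_j\xi_k$ is negative definite, that is,
\be\label{elliptic}
(v^j\xi_j)^2<\sum_k(e^j_{\ k}\xi_j)^2\qquad(\xi\ne0).
\ee
Hence E is elliptic. Its graph norm controls the $H^1$ norm on compact subsets of M, and its domain contains the $H^1$ functions with compact support. Let $C_0(\RR)$ denote the continuous functions vanishing at infinity. By Rellich's theorem,
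\be\label{compact}
f(\E)\,1_B\ \text{ is compact if } f\in C_0(\RR) \text{ and } B\subset\M \text{ is relatively compact.}
\ee
In particular, a compactly supported $\theta$ does not change the essential spectrum.

Fix $x_0\in\M$ and take it as the origin of the spatial coordinates. By a linear coordinate change and a constant rotation of the triad, we arrange that $e^j_{\ k}(0)=\delta^j_k$ and $v(0)=(0,0,\tanh\tau)$. After multiplying $x^3$ by $\cosh\tau$, we get
\be\label{frozen}
\alpha^j(0)=\Lambda\,\gamma^5\Sigma_j\,\Lambda,\qquad\Lambda\equiv\exp(\tau\gamma^5\Sigma_3/2).
\ee
Multiplying $\psi$ by a time-independent phase, we arrange also that $A_j(0)=0$. None of this affects the set of the spectra of the operators $\E+\theta\cdot\Sigma$. We put
\be
w\equiv qA_0(t_0,x_0),\qquad B\equiv\{|x|<\rho\},
\ee
with $\rho$ small enough that the closure of $B$ lies in the chart. Below, $C$ denotes constants that may change from line to line.

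\section{Effect of a helical rotation rate}

The term (\ref{deltaE}) provides only three of the four axial matrices. When $\tau\ne0$ we shall need $\gamma^5$ as well. It arises as the second-order effect of a rapidly oscillating $\theta$. The proof uses the correctors of homogenization theory \cite{BLP}.

\paragraph{Lemma 1.} {\it Let $V\in C_c^\infty(B)$ be real. There are fields $\theta_\nu\in C_c^\infty(B,\RR^3)$ such that, as $\nu\to\infty$,
\be\label{helical}
\left\|(\E+W+\theta_\nu\cdot\Sigma-i)^{-1}-(\E+W+V\gamma^5-i)^{-1}\right\|\to0,
\ee
uniformly over any uniformly bounded set of Hermitian matrix fields $W$.}

\medskip\noindent{\it Proof.} By (\ref{elliptic}), we can write on $B$: $\alpha^3=b+c\,\gamma^5\Sigma'_3$, with smooth functions $|b|<c$, where $(\Sigma_j')$ is obtained from $(\Sigma_j)$ by a smooth field of rotations. Choose real $a_1,a_2\in C_c^\infty(B)$ with $a_1a_2=V(c^2-b^2)/c$. Define the following functions of $(x,s)$, periodic in $s$:
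\be
F\equiv a_1\Sigma_1'\cos s+a_2\Sigma_2'\sin s,\qquad
\hat F\equiv a_1\Sigma_1'\sin s-a_2\Sigma_2'\cos s,
\ee
and $G_1\equiv-i(\alpha^3)^{-1}\hat F$. Then $F-i\alpha^3\partial_sG_1=0$. The matrix $F$ anticommutes with $\gamma^5\Sigma_3'$, and the mean of $F\hat F$ over $s$ is $-ia_1a_2\Sigma_3'$. So the mean of $FG_1$ is
\be
Z\equiv a_1a_2\,\frac{c\gamma^5+b\Sigma_3'}{c^2-b^2}=V\gamma^5+\frac bc\,V\Sigma_3' .
\ee
Hence there is a periodic $G_2(x,s)$, compactly supported in $x\in B$, such that $FG_1-i\alpha^3\partial_sG_2=Z$. Set $s=\nu x^3$ and
\be
\theta_\nu\cdot\Sigma\equiv\nu^{1/2}F-\frac bc\,V\Sigma_3',\qquad T_\nu\equiv1+\nu^{-1/2}G_1+\nu^{-1}G_2 .
\ee
For $\psi\in\mathrm{Dom}(\E)$, the terms of order $\nu^{1/2}$ cancel in the following expression, and we get in $L^2$:
\be
(\E+W+\theta_\nu\cdot\Sigma-i)T_\nu\psi=(\E+W+V\gamma^5-i)\psi+O\left(\nu^{-1/2}\|\psi\|_{H^1(B)}\right).
\ee
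Let $R_\nu$ and $R$ be the two resolvents in (\ref{helical}). Take $\psi=R\varphi$, so that $\|\psi\|_{H^1(B)}\le C\|\varphi\|$, and apply $R_\nu$, whose norm is at most 1. This gives $\|T_\nu R-R_\nu\|=O(\nu^{-1/2})$. Since also $\|T_\nu-1\|=O(\nu^{-1/2})$, the lemma follows.\fin

\section{Zero modes of the operator with frozen coefficients}\label{Zero}

Let $\dot H^1$ be the completion of $C_c^\infty(\RR^3)$ for the norm $\|\nabla\phi\|$. On that space we have Hardy's inequality, $\|\phi/|y|\|\le2\|\nabla\phi\|$. For $y\in\RR^3$, put
\be\label{G}
\Omega\equiv\frac2{1+|y|^2},\qquad G\equiv\frac{1+i\,y\cdot\sigma}{\sqrt{1+|y|^2}}\in{\sf SU(2)},\qquad {\bf e}_k\cdot\sigma\equiv G\sigma_kG^\dagger .
\ee
The entries of the first column of $G^2$ are
\be
z_1=\frac{1-|y|^2+2iy^3}{1+|y|^2},\qquad z_2=\frac{2i(y^1+iy^2)}{1+|y|^2}.
\ee
The next statement belongs to the theory of Refs. \cite{LY,AMN,ES}. Since we need the exact dimension of the kernel, we prove it in the Appendix.

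\paragraph{Lemma 2.} {\it For any integer $n\ge1$, the kernel of $\sigma\cdot p-(n+\frac12)\,\Omega\,{\bf e}_3\cdot\sigma$ in $\dot H^1$ has the basis}
\be\label{phi}
\phi_a\equiv z_1^{n-a}z_2^{a-1}\,\Omega\,G\begin{pmatrix}1\\0\end{pmatrix},\qquad a=1,\dots,n .
\ee

Fix $n$, and define on bispinors
\be\label{L}
L\equiv\alpha^j(0)p_j+U(y),\qquad U\equiv-(n+\tfrac12)\,\Omega\,\Lambda\,({\bf e}_3\cdot\Sigma)\,\Lambda .
\ee
Since $\Lambda$ commutes with $\gamma^5$ and $\mathcal C$, the matrix $U$ is axial. So $L$ commutes with $\gamma^5$ and anticommutes with $\mathcal C$. Let $k_1,\dots,k_n$ be obtained by orthonormalizing the $\Lambda^{-1}(\phi_a,0)$ in $L^2$. By (\ref{frozen}) and Lemma 2, the kernel $K$ of $L$ in $\dot H^1$ has the orthonormal basis $k_1,\dots,k_n,\mathcal Ck_1,\dots,\mathcal Ck_n$. We use it to identify $K$ with $\CC^{2n}$. From (\ref{phi}),
\be\label{decay}
|k(y)|+(1+|y|)\,|\nabla k(y)|\le C(1+|y|)^{-2}\,\|k\|\qquad(k\in K).
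\ee

Choose $g_1,\dots,g_{2n}\in C_c^\infty$ dual to our basis of $K$. They define a projection $\Pi$ onto $K$, bounded both in $L^2$ and in $\dot H^1$. The operator $\alpha^j(0)p_j:\dot H^1\to L^2$ is an isomorphism. The operator $U:\dot H^1\to L^2$ is compact, by Hardy's inequality and Rellich's theorem, because $U=O(|y|^{-2})$. Thus $L$ is Fredholm, and
\be\label{coercive}
\|\nabla(\phi-\Pi\phi)\|\le C_*\|L\phi\|\qquad(\phi\in\dot H^1).
\ee

The new levels will be governed by the matrix elements, in $K$, of
\be\label{Mu}
M_u\equiv\tfrac12\{y^l\,\partial_l\alpha^j(0),\,p_j\}+Y(0)+u(y)\cdot\Sigma,\qquad u\in C_c^\infty(\RR^3,\RR^3).
\ee
By (\ref{decay}), $M_u$ maps $K$ into $L^2$ and is symmetric on $K$.

\paragraph{Lemma 3.} {\it There is an affine map $h\mapsto u_h$, defined on the Hermitian $n\times n$ matrices, such that the matrix of the form $(k'\mid M_{u_h}k)$ on $K$ is}
\be\label{hhat}
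\hat h\equiv\begin{pmatrix}h&0\\0&2w-\bar h\end{pmatrix}.
\ee

\noindent{\it Proof.} We have $k_a=(f_a\chi,0)$, where $\chi$ is a nowhere vanishing two-spinor field and the $f_a$ are a basis of the homogeneous polynomials of degree $n-1$ in $z_1,z_2$. Since $\chi^\dagger\sigma_2\bar\chi=0$, we get $k_a^\dagger\beta\,\mathcal Ck_b=0$ at each point. So all matrix elements of the mass term vanish. The operator $M_u-mN(0)\beta-w$ commutes with $\gamma^5$ and anticommutes with $\mathcal C$. Hence the matrix has the form (\ref{hhat}), with
\be
h_{ab}=(k_a\mid M_0k_b)+\int\bar f_af_b\ u\cdot(\chi^\dagger\sigma\chi)\ \dd^3y .
\ee
It remains to see that the integral can be any Hermitian matrix. Otherwise, some nonzero Hermitian matrix $(c_{ab})$ is orthogonal to all its values. As $|\chi^\dagger\sigma\chi|=|\chi|^2>0$, this means that $\sum\bar c_{ab}\bar f_af_b\equiv0$. After division by $|z_1|^{2n-2}$, this is a nontrivial polynomial relation between $z=z_2/z_1$ and $\bar z$. That is impossible, because the values of $z$ fill an open subset of $\CC$.\fin

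\section{Concentration of the zero modes at a point}

We now shrink the potential $U$ to the point $x_0$. In the limit, E is left intact and the matrix $\hat h$ is adjoined to it.

\paragraph{Proposition.} {\it Let $\mathcal K$ be a compact set of Hermitian $n\times n$ matrices, and let $\rho$ be small enough. For small $\eps>0$, there are fields $\theta_\eps(h)\in C_c^\infty(B,\RR^3)$, affine in $h$, and isometries $I_\eps:\CC^{2n}\to L^2(B,\CC^4)$ such that, for each $f\in C_0(\RR)$, we have as $\eps\to0$:}
\be\label{main}
\sup_{h\in\mathcal K}\left\|f\big(\E+\theta_\eps(h)\cdot\Sigma\big)-f(\E)-I_\eps f(\hat h)I_\eps^*\right\|\to0,\qquad\|f(\E)I_\eps\|\to0 .
\ee

\noindent{\it Proof.} Write $\phi^\eps(x)\equiv\eps^{-3/2}\phi(x/\eps)$. This dilation is unitary in $L^2(\RR^3)$, and $\phi^\eps$ tends weakly to zero. Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ near 0. Define
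\be\label{Weps}
W_\eps\equiv\eta(x)\left[\eps^{-1}U(x/\eps)+u_h(x/\eps)\cdot\Sigma\right],\qquad\E_\eps\equiv\E+W_\eps,
\ee
\be
L_\eps\equiv\alpha^j(0)p_j+\eps^{-1}U(x/\eps),\qquad I_\eps k\equiv\eta\,k^\eps\quad(k\in K).
\ee
Then $I_\eps^*I_\eps\to1$. Outside any fixed neighborhood of 0, we have $W_\eps=O(\eps)$ uniformly, and $k^\eps=O(\eps^{1/2}\|k\|)$ in $H^1$ by (\ref{decay}). All estimates below are uniform in $h\in\mathcal K$.\\

{\it i) An a priori estimate.} By rescaling (\ref{coercive}), any $\psi\in H^1(\RR^3)$ decomposes linearly as
\be\label{split}
\psi=k^\eps+r,\qquad k\in K,\qquad\|k\|\le C\|\psi\|,\qquad\|\nabla r\|\le C_*\|L_\eps\psi\| .
\ee
Let $\psi$ have compact support in $B$. The zeroth-order part of $\E_\eps-L_\eps$ is bounded on $B$ uniformly in $\eps$. The coefficients of its first-order part are $\alpha^j(x)-\alpha^j(0)=O(|x|)$. Moreover, $\||x|\nabla k^\eps\|\le C\|k\|$ by (\ref{decay}). Hence
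\be
\|(\E_\eps-L_\eps)\psi\|\le C_0\,\rho\,\|\nabla r\|+C\|\psi\|,
\ee
with $C_0$ independent of $\rho$ and $\eps$. We fix $\rho$ so that $C_*C_0\rho\le\frac12$. Then (\ref{split}) gives
\be\label{apriori}
\|k\|+\|r\|_{H^1}\le C\left(\|\E_\eps\psi\|+\|\psi\|\right).
\ee

{\it ii) The regular part of the resolvent.} Consider any sequence $\eps\to0$, with matrices $h\in\mathcal K$ and unit vectors $\varphi$ that may depend on $\eps$. Put $\psi\equiv(\E_\eps-i)^{-1}\varphi$. The commutator $[\E_\eps,\eta]$ is bounded and independent of $\eps$. So (\ref{apriori}) applies to $\eta\psi$ and gives $\eta\psi=k^\eps+r$, with $k$ bounded and $r$ bounded in $H^1$. Set
\be
\psi'\equiv\psi-I_\eps k=(1-\eta^2)\psi+\eta\,r .
\ee
Since $W_\eps=O(\eps)$ on the support of $1-\eta^2$, the sequence $\psi'$ is bounded in the graph norm of E. Therefore,
\be
(\E-i)\psi'-\varphi=-W_\eps\psi-(\E-i)I_\eps k
\ee
is bounded in $L^2$. The right-hand side is supported in $B$, and it tends to zero in $L^2$ outside any neighborhood of 0. So it tends weakly to zero, and (\ref{compact}) implies
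\be\label{regular}
\|\psi'-(\E-i)^{-1}\varphi\|\to0 .
\ee

{\it iii) The concentrated part.} Fix $k'\in K$. We have $L_\eps k'^\eps=0$. In the variable $y=x/\eps$, the first-order part of $\E_\eps-L_\eps$ has the coefficients $\eps^{-1}[\alpha^j(\eps y)-\alpha^j(0)]$. These are $O(|y|)$ and converge to $y^l\partial_l\alpha^j(0)$. By (\ref{decay}) and dominated convergence,
\be
\|\E_\eps I_\eps k'-\eta\,(M_{u_h}k')^\eps\|\to0 .
\ee
In particular $(\E_\eps+i)I_\eps k'$, which is supported in $B$, tends weakly to zero. Its product with $\psi'$ tends to zero, because $\psi'$ stays in a compact subset of $L^2(B)$. Hence
\be
(I_\eps k'\mid\varphi)=\big((\E_\eps+i)I_\eps k'\mid I_\eps k+\psi'\big)=\big(k'\mid(\hat h-i)k\big)+o(1).
\ee
That is, $k=(\hat h-i)^{-1}I_\eps^*\varphi+o(1)$. The sequences being arbitrary, this and (\ref{regular}) prove that
\be\label{resolvent}
\sup_{h\in\mathcal K}\left\|(\E_\eps-i)^{-1}-(\E-i)^{-1}-I_\eps(\hat h-i)^{-1}I_\eps^*\right\|\to0 .
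\ee

{\it iv) End of the proof.} We may replace $I_\eps$ in (\ref{resolvent}) by the isometry $I_\eps(I_\eps^*I_\eps)^{-1/2}$. The field $W_\eps$ is axial, and its $\gamma^5$ component does not depend on $h$. For each $\eps$, Lemma 1 replaces that component by a term $\theta_\nu\cdot\Sigma$, independent of $h$, at the cost of an error at most $\eps$ in (\ref{resolvent}). This defines $\theta_\eps(h)$. If $\tau=0$, there is no such component and we take $\theta_\eps(h)\cdot\Sigma=W_\eps$.

The second limit in (\ref{main}) follows from (\ref{compact}). It implies that the functions $f$ for which the first limit holds form a subalgebra of $C_0(\RR)$. This subalgebra is closed, is stable under complex conjugation, and contains $(\lambda-i)^{-1}$. By the Stone-Weierstrass theorem, it is the whole of $C_0(\RR)$.\fin

\section{Prescription of energy levels in a general spacetime}

\paragraph{Theorem 1.} {\it In the setting of Sect. \ref{Setting}, let $X_0=(t_0,x_0)$ be any event and put $w=qA_0(X_0)$. Let $J\subset\RR$ be a compact set disjoint from $\spec\E$. Let $\lambda_1,\dots,\lambda_n$ be points of $J$, with repetitions allowed, whose ``mirror points'' $2w-\lambda_a$ lie outside $J$.

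Then the tetrad can be changed, in an arbitrarily small neighborhood of $X_0$, so that the spectrum of $\tilde\E$ in $J$ consists exactly of the eigenvalues $\lambda_a$, each with multiplicity equal to its number of occurrences in the list. The essential spectrum is unchanged.

Given $\delta>0$ and finitely many functions $f\in C_0(\RR)$ that vanish at the $\lambda_a$ and at their mirror points, one may require in addition that $\|f(\tilde\E)-f(\E)\|<\delta$.}

\medskip\noindent{\it Proof.} Choose a real $f_1\in C_c(\RR)$ which equals 1 on an open set $O\supset J$, and whose support contains no point of $\spec\E$ and no mirror point. Let $\mathcal K$ be a small closed ball of Hermitian matrices, centered at $h_0\equiv\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Then the spectra of all $h\in\mathcal K$ lie in a compact set $J'\subset O$, and those of the $2w-\bar h$ lie in a compact set $J''$ disjoint from $\operatorname{supp}f_1$. We take $\mathcal K$ so small that also $\|f(\hat h)\|<\delta/2$ for the given functions $f$. Write $\E(h)\equiv\E+\theta_\eps(h)\cdot\Sigma$.

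Choose $f_2\in C_c(\RR)$ equal to 1 on $\operatorname{supp}f_1\setminus O$ and to 0 on $\spec\E\cup J'\cup J''$. By (\ref{main}), $\|f_2(\E(h))\|<1$ for all $h\in\mathcal K$ if $\eps$ is small. So $\E(h)$ has no spectrum in $\operatorname{supp}f_1\setminus O$, and $P(h)\equiv f_1(\E(h))$ is its spectral projection for $O$. Let $I_+$ be the restriction of $I_\eps$ to the first $n$ coordinates. Applying (\ref{main}) to $f_1(\lambda)$ and to $\lambda f_1(\lambda)$, we get, uniformly on $\mathcal K$:
\be\label{P}
\|P(h)-I_+I_+^*\|\to0,\qquad\|\E(h)P(h)-I_+hI_+^*\|\to0 .
\ee
Thus $P(h)$ has rank $n$, and $T(h)\equiv P(h)I_+\,[I_+^*P(h)I_+]^{-1/2}$ is an isometry from $\CC^n$ onto its range. The spectrum of $\E(h)$ in $O$ is therefore, with multiplicities, that of the Hermitian matrix
\be
\Phi(h)\equiv T(h)^*\,\E(h)\,T(h).
\ee
The map $\Phi$ is continuous, and $\Phi(h)-h\to0$ uniformly by (\ref{P}). Hence, for small $\eps$, the map $h\mapsto h_0+h-\Phi(h)$ sends $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point, at which $\Phi(h)=h_0$. We take the tetrad (\ref{S}) with $\theta=\theta_\eps(h)$. The last assertion follows from (\ref{main}).\fin

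By the last assertion, finitely many discrete levels of E, other than the mirror points, can be kept as close as we wish to their initial values, with the same total multiplicities. For $q=0$, the condition on the mirror points holds whenever $J\subset(0,\infty)$. Some such condition is necessary: if $q=0$ and E is essentially self-adjoint, then $\mathcal C$ makes every spectrum symmetric about 0.

For the hydrogen atom, take $\M=\RR^3\setminus\{0\}$ and the usual self-adjoint Dirac-Coulomb operator. Choose $x_0$ so near the nucleus that $w<-m$. The mirror image of $(-m,m)$ then lies below $-m$. So {\it any finite list of energies in $(-m,m)$ that are not hydrogen levels can be added to the spectrum,} with arbitrary multiplicities.

We also obtain an exact criterion for non-uniqueness, valid for all $m\ge0$.

\paragraph{Corollary.} {\it The set $\spec\E$ is invariant under all compactly supported local similarities if and only if it is the whole real line.}

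\medskip\noindent Indeed, if $\spec\E=\RR$, the whole spectrum is essential and is preserved. Otherwise, apply Theorem 1 with $J=\{\lambda\}$, where $\lambda\notin\spec\E$ and $\lambda\ne w$.

\section{The case of a Minkowski spacetime: all possible spectra}

For a free particle in an inertial frame, the Cartesian tetrad gives $\E=\gamma^5\,\Sigma\cdot p+m\beta$, with domain $H^1(\RR^3)$. This operator has no eigenvalue.

\paragraph{Theorem 2.} {\it Let $m>0$. For any tetrad that coincides with the Cartesian one outside a bounded region of space, the spectrum of $\tilde\E$ consists of $(-\infty,-m]\cup[m,\infty)$ and of a finite list of eigenvalues, counted with multiplicity, of the form
\be\label{list}
\lambda_1,\,-\lambda_1,\ \dots,\ \lambda_n,\,-\lambda_n\qquad(n\ge0,\quad0\le\lambda_a<m).
\ee
Conversely, every list (\ref{list}) occurs, with no other eigenvalue in $(-m,m)$. It can be obtained at all times, by a tetrad that is Cartesian outside any given ball of space.}

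\medskip\noindent{\it Proof.} Let $W=\theta\cdot\Sigma$ have compact support. Since $\beta$ commutes with $W$ and anticommutes with $\gamma^5\Sigma_j$, we have
\be\label{form}
\mathcal Q(\psi)\equiv\|(\E+W)\psi\|^2-m^2\|\psi\|^2=\|(\gamma^5\,\Sigma\cdot p+W)\psi\|^2+2m\,(\psi\mid\beta W\psi).
\ee
The form $\mathcal Q$ is negative definite on the spectral subspace of $\E+W$ for $(-m,m)$. So, if $\mathcal Q\ge0$ on a subspace of codimension $l$ in $H^1$, there are at most $l$ eigenvalues in that interval.\\

{\it i) Necessity.} The spacetime being simply connected, the change of tetrad lifts to a similarity, and $\theta$ in (\ref{deltaE}) has compact support. The essential spectrum is thus unchanged. If the ball $B'$ contains $\operatorname{supp}\theta$, then
\be
\mathcal Q(\psi)\ge\tfrac12\|\nabla\psi\|^2-C\|\psi\|^2_{L^2(B')}.
\ee
This is nonnegative when $\psi$ is orthogonal, on $B'$, to the finitely many Neumann eigenfunctions of $B'$ with eigenvalue less than $2C$. So the list is finite. It is symmetric because $\E+W$ anticommutes with $\mathcal C$. The same holds for $\E+sW$, $0\le s\le1$. As $s$ varies, eigenvalues can therefore reach or leave 0 only in pairs. The parity of $\dim\ker(\E+sW)$ is then constant, hence even. This gives (\ref{list}).\\

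{\it ii) Construction of the levels.} Let $n\ge1$. Here $\tau=w=0$ and $M_u=m\beta+u\cdot\Sigma$. Since $\lambda_a$ may be 0, Theorem 1 does not suffice, and we use the angular momentum $\mathcal J\equiv x^1p_2-x^2p_1+\frac12\Sigma_3$. It commutes with E and $U$, and anticommutes with $\mathcal C$. By (\ref{phi}),
\be
\mathcal Jk_a=(a-\tfrac12)\,k_a,\qquad\mathcal J\,\mathcal Ck_a=-(a-\tfrac12)\,\mathcal Ck_a .
\ee
These $2n$ eigenvalues are distinct. Let $\mathcal K$ be a small closed cube of diagonal matrices $h=\mathrm{diag}(\mu_a)$, centered at $\mathrm{diag}(\lambda_a)$, on which $|\mu_a|<m$. We replace $u_h\cdot\Sigma$ by its average over the rotations generated by $\mathcal J$. For diagonal $h$, this does not alter (\ref{hhat}). With a radial $\eta$, the operator $\E_\eps$ of (\ref{Weps}) then commutes with $\mathcal J$, and $\mathcal JI_\eps=I_\eps\mathcal J$.

Restrict (\ref{main}) to the eigenspace $\mathcal J=a-\frac12$. There $\hat h$ reduces to the single number $\mu_a$. As in (\ref{P}), the restriction of $\E_\eps$ has a simple eigenvalue $\Phi_a(\mu)$, continuous in $\mu$, and $\Phi_a(\mu)-\mu_a\to0$ uniformly. For each small $\eps$, Brouwer's theorem on the cube gives a $\mu$ with $\Phi_a(\mu)=\lambda_a$ for all $a$. Applying $\mathcal C$, we find the eigenvalue $-\lambda_a$ in the eigenspace $\mathcal J=-(a-\frac12)$. So we have $2n$ orthogonal eigenfunctions, with the eigenvalues (\ref{list}).\\

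{\it iii) Absence of other levels.} The limit (\ref{main}) does not exclude further eigenvalues close to $\pm m$. However, (\ref{Weps}) shows that, uniformly on $\mathcal K$,
\be
|W_\eps(x)|\le\frac{C\eps}{|x|^2},\qquad\left|W_\eps(x)-\eps^{-1}U(x/\eps)\right|\le\frac{C\eps}{|x|}.
\ee
Consider the subspace of codimension $2n$ defined by $k=0$ in (\ref{split}). On it, $\|L_\eps\psi\|\ge\|\nabla\psi\|/C_*$. By (\ref{form}) and Hardy's inequality, we have there, for small $\eps$,
\be
\mathcal Q(\psi)\ge\left[(C_*^{-1}-C\eps)^2-Cm\eps\right]\|\nabla\psi\|^2\ge0 .
\ee
Hence there are at most $2n$ eigenvalues in $(-m,m)$. Finally, taking $\zeta\equiv1$ in (\ref{S}) gives the same spectrum at all times.\fin

\section{Non-uniqueness of the essential spectrum}

Suppose that M is not compact and that $q=0$. Suppose also that the coefficients $\alpha^j$ are bounded with respect to some complete Riemannian metric on M, as they are in an inertial frame. By Chernoff's theorem \cite{Chernoff}, a symmetric first-order system with smooth coefficients and bounded propagation speed on a complete manifold is essentially self-adjoint on $C_c^\infty$. This applies to $\E+\theta\cdot\Sigma$ for every smooth $\theta$, bounded or not. We now repeat our construction at infinitely many points, as was done with small cavities for the Neumann Laplacian in Ref. \cite{HSS}.

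\paragraph{Theorem 3.} {\it Under these assumptions, every closed set $F\subset\RR$ with $F=-F$ that contains the essential spectrum of $\E$ is the essential spectrum of $\tilde\E$ for some tetrad.}

\medskip\noindent{\it Proof.} We may assume $F\ne\emptyset$. Take a dense sequence $(\lambda_l)$ in $F$, in which each value is repeated infinitely often. Take a locally finite sequence of disjoint small balls $B_l$. Starting from $\E_0=\E$, apply the Proposition to $\E_{l-1}$ in $B_l$, with $n=1$ and $h=\lambda_l$. We get operators $\E_l=\E_{l-1}+\theta_l\cdot\Sigma$ and isometries $I_l:\CC^2\to L^2(B_l)$. Put
\be
R_l\equiv(\E_l-i)^{-1},\qquad Z_l\equiv I_l\left[\mathrm{diag}(\lambda_l,-\lambda_l)-i\right]^{-1}I_l^* .
\ee
By (\ref{main}) and (\ref{compact}), we can arrange that
\be
\|R_l-R_{l-1}-Z_l\|+\|R_0I_l\|+\|R_0^*I_l\|\le2^{-l}.
\ee
Each $R_l-R_{l-1}-Z_l$ is compact. The field $\theta\equiv\sum\theta_l$ is smooth, and $\E_l$ converges to $\tilde\E=\E+\theta\cdot\Sigma$ on the common core $C_c^\infty$. Hence $R_l\to(\tilde\E-i)^{-1}$ strongly, and
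\be
(\tilde\E-i)^{-1}=R_0+Z+\text{a compact operator},\qquad Z\equiv\textstyle\sum_lZ_l .
\ee
The sum $Z$ is orthogonal. So $Z$ is normal, and the nonzero part of its essential spectrum is $\{(\lambda-i)^{-1};\ \lambda\in F\}$. The products of $Z$ with $R_0$ or $R_0^*$, in either order, are compact. Thus, modulo compact operators, $R_0$ and $Z$ are commuting normal elements with zero product. Apart from 0, the essential spectrum of their sum is then the union of their essential spectra. It follows that the essential spectrum of $\tilde\E$ is $F$.\fin

For instance, a free particle in an inertial frame can have any symmetric Cantor set in $(-m,m)$ as the part of its essential spectrum lying in that interval.

\section{A bound that holds for all tetrads}

The foregoing results add spectrum. There is an obstruction to removing it, which is a local version of the Vafa-Witten bound for Dirac operators in a gauge field \cite{VW}. We derive it from an index of the type introduced by Callias \cite{Callias}; compare also the spectral localizer of Ref. \cite{LSB}.

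\paragraph{Theorem 4.} {\it In the chart of Sect. \ref{Local}, there are constants $\rho_0,C_1>0$, determined by the metric, such that
\be\label{gap}
\operatorname{dist}(\lambda,\spec\tilde\E)\le m\max_{|x|\le\rho}N+\frac{C_1}\rho\qquad(\lambda\in\RR,\quad0<\rho\le\rho_0)
\ee
for every tetrad, every $A_\mu$ and every self-adjoint extension. In an inertial frame of the Minkowski spacetime, no tetrad gives a spectral gap longer than $2m$.}

\medskip\noindent{\it Proof.} On a ball any change of tetrad lifts to a similarity, so we may use the same $\alpha^j$ for all tetrads. Let $D=\frac12\{a^j,p_j\}+b$ be the upper left $2\times2$ block of $\tilde\E-\lambda$ on $|x|\le\rho_0$. Extend $b$ to a bounded Hermitian field on $\RR^3$. For small $\rho_0$, extend the $a^j$ to smooth Hermitian fields that equal $a^j(0)$ far away, and that stay so close to $a^j(0)$ that the linear homotopy to $a^j(0)$ is uniformly elliptic.

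Let $\sigma'_j$ be Pauli matrices acting on an auxiliary factor $\CC^2$. For $\kappa>0$, consider $T\equiv D+i\kappa\,x\cdot\sigma'$, as a map from $\mathcal X\equiv\{\Psi\in H^1;\ |x|\Psi\in L^2\}$ to $L^2$. We have
\be\label{T}
\|T\Psi\|^2=\|D\Psi\|^2+\kappa^2\||x|\Psi\|^2+\kappa\,(\Psi\mid a^j\otimes\sigma_j'\,\Psi).
\ee
Since $\mathcal X$ is compactly embedded in $L^2$, this identity and ellipticity show that $T$ is semi-Fredholm. This remains true as we deform $b$ to 0, then $a^j$ to $a^j(0)$, then $\tau$ to 0. So $T$ has the same index as $T_0\equiv\sigma\cdot p+i\kappa\,x\cdot\sigma'$. The operators $T_0^*T_0$ and $T_0T_0^*$ are $p^2+\kappa^2|x|^2\pm\kappa\,\sigma\cdot\sigma'$, respectively. The oscillator has the simple lowest level $3\kappa$, and $\sigma\cdot\sigma'$ has the eigenvalues $-3$ (simple) and $1$. Hence the index is 1, and $T$ has a nonzero kernel.

Put $c\equiv\sup_x\|a^j\otimes\sigma_j'\|$. By (\ref{T}), one of the two auxiliary components of an element of that kernel gives, after normalization, a two-spinor $\phi$ with
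\be
\|\phi\|=1,\qquad\|D\phi\|^2+\kappa^2\||x|\phi\|^2\le c\kappa .
\ee
Take $\kappa=16c/\rho^2$. Take a cutoff $0\le\eta\le1$ supported in $|x|<\rho$, equal to 1 for $|x|\le\rho/2$, with $|\nabla\eta|\le3/\rho$. Then $\||x|\phi\|\le\rho/4$, whence $\|\eta\phi\|\ge\frac12$. Also $\|D\phi\|\le4c/\rho$, whence $\|D(\eta\phi)\|\le C/\rho$, with $C$ depending only on the $a^j$. The bispinor $\psi\equiv(\eta\phi,0)$ satisfies
\be
\|(\tilde\E-\lambda)\psi\|\le\|D(\eta\phi)\|+m\,\|N\psi\|,
\ee
which proves (\ref{gap}). In an inertial frame we have $a^j=\sigma_j$ and $N=1$, and $\rho$ is arbitrary. Letting $\rho\to\infty$, we get $\operatorname{dist}(\lambda,\spec\tilde\E)\le m$ for all $\lambda$.\fin

The value $2m$ is attained by the Cartesian tetrad. If M is compact, the spectrum is discrete, yet (\ref{gap}) shows that no tetrad can clear a sufficiently long interval of its levels. So, in Theorem 1, the assumption that $J$ avoids $\spec\E$ cannot simply be dropped.

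\section{Conclusion}

In a fixed spacetime and reference frame, the choice of the tetrad near a single event suffices to place any finite list of levels in the gaps of the DFW energy spectrum, subject to one condition coming from charge conjugation. The values and the multiplicities are exact. The spectrum is insensitive to such local changes only if it fills the real line. For a free massive particle in an inertial frame, Theorem 2 lists all spectra given by localized changes. For changes that extend to infinity, we have shown that the essential spectrum can be enlarged at will, within its symmetry, while the gaps remain bounded. We have not classified all spectra in that case.

The tetrads that we constructed rotate very fast in small regions, and they all give equivalent Dirac equations. The new levels therefore do not affect any gauge-invariant quantity, such as the probability current. They show that the spectrum of E can be read as a list of physical energies only after the rotation rate of the tetrad has been fixed, for instance as in Refs. \cite{A11,A12}. Fixing it at infinity, or even everywhere outside one small ball, is not enough.

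\appendix
\section{Appendix: Proof of Lemma 2}

Direct differentiation of (\ref{G}) gives $\sigma\cdot p\,(\Omega G)=\frac32\Omega^2G$. Put $\ell_k\equiv-i\Omega^{-1}{\bf e}_k\cdot\nabla$, and write a two-spinor as $\phi=\Omega G\xi$. Since $G^\dagger\sigma_jG=\sum_k{\bf e}_k^j\sigma_k$, we get for any real $s$:
\be\label{sphere}
(\sigma\cdot p-s\,\Omega\,{\bf e}_3\cdot\sigma)\,\phi=\Omega^2G\,\mathcal D_s\xi,\qquad\mathcal D_s\equiv\sum_k\sigma_k\ell_k+\tfrac32-s\sigma_3 .
\ee
The map $y\mapsto G^2$ is a stereographic chart of ${\sf SU(2)}=S^3$, which omits one point. The round metric is $\Omega^2\dd y^2$. From $G^2=2(1-iy\cdot\sigma)^{-1}-1$, we get $\dd(G^2)=i\Omega\,G\,(\dd y\cdot\sigma)\,G$, whence
\be\label{left}
\ell_k(G^2)=G^2\sigma_k .
\ee
So the $i\ell_k$ are left-invariant vector fields, and the $\ell_k/2$ obey the commutation relations of an angular momentum.

Let $\phi\in\dot H^1$ be a zero mode. Then $\int|\xi|^2\Omega^3\,\dd^3y=\int|\phi|^2\Omega\,\dd^3y$ is finite by Hardy's inequality, so $\xi\in L^2(S^3)$. The equation $\mathcal D_s\xi=0$ extends across the omitted point in the sense of distributions, because a cutoff at distance $\delta$ from that point has a gradient of $L^2$ norm $O(\delta^{1/2})$.

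By the Peter-Weyl theorem, $L^2(S^3)$ is the sum, over $d=0,1,\dots$, of $d+1$ copies of the representation of spin $d/2$. Tensor one copy with $\CC^2$. There $\mathcal D_s$ commutes with $\ell_3+\sigma_3$, whose eigenvalues are $j=-d-1,-d+1,\dots,d+1$. For $j=\pm(d+1)$, the eigenspace has dimension one, and $\mathcal D_s=d+\frac32\mp s$ on it. For $|j|\le d-1$, it has dimension two, and $\mathcal D_s$ is
\be
\frac12+\begin{pmatrix}j-s&\sqrt{(d+1)^2-j^2}\\[1mm]\sqrt{(d+1)^2-j^2}&s-j\end{pmatrix}.
\ee
The eigenvalues $\frac12\pm\sqrt{(j-s)^2+(d+1)^2-j^2}$ of this matrix do not vanish, since $(d+1)^2-j^2\ge4$.

Thus, for $s=n+\frac12$, a zero eigenvalue occurs only for $d=n-1$ and $j=d+1$, once in each of the $n$ copies. So the kernel has dimension $n$. By (\ref{left}), $z_1$ and $z_2$ satisfy $\ell_3z=z$ and $(\ell_1+i\ell_2)z=0$. Hence the $n$ independent functions $\xi=(z_1^{n-a}z_2^{a-1},0)^T$ are in the kernel. They give the spinors (\ref{phi}), which do belong to $\dot H^1$.\fin

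\end{document}
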